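\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}}

\title{Graph potentials and the Hamiltonian classification of Goldman tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belmans, Galkin and Mukhopadhyay found finitely many optimal Lagrangian tori in the odd character variety $\cN_g$, one for each trivalent graph. We show that every pants decomposition gives an optimal torus: the representations that are traceless on its curves form a monotone torus whose Floer potential is the graph potential. We then classify these tori. Two of them are Hamiltonian isotopic if and only if the decompositions agree outside one-holed tori. Thus in every genus each graph potential is realized by infinitely many optimal tori. The same holds for surfaces with an odd number of traceless punctures, which gives examples in every complex dimension at least two.
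\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cN_g$ be the moduli space of stable rank 2 bundles with fixed odd determinant on a curve of genus $g\geq2$, seen as a monotone symplectic manifold. Belmans--Galkin--Mukhopadhyay \cite{BGM} use Manon's toric degenerations to attach a monotone Lagrangian torus in $\cN_g$ to each trivalent graph of genus $g$. Its Floer potential is the graph potential of \cite{BGMtqft}, which is therefore a mirror partner of $\cN_g$. These tori are optimal, and different graphs give different Hamiltonian isotopy classes \cite[Theorem~C and Corollary~D]{BGM}. In each genus there are finitely many of them.

In this article we replace trivalent graphs by pants decompositions, of which there are infinitely many for each graph. We compute the potentials of the resulting tori and decide exactly which of them are Hamiltonian isotopic.

\heading{Goldman tori}
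Let $\Sigma$ be a closed oriented surface of genus $g$ with $m$ marked points. Throughout we assume that $m$ is zero or odd, and that
\[
  n:=3g-3+m\geq2.
\]
Fix one more point $o\in\Sigma$. Let $\cN=\cN_{g,m}$ be the moduli space of flat $\SU(2)$-connections $\rho$ on the complement of these points, with holonomy $-1$ around $o$ and traceless holonomy around the marked points. It is a Fano manifold of complex dimension $n$, and the class of its natural symplectic form $\omega$ is a positive multiple of $c_1$ \cite{MW}. For $m=0$ it is $\cN_g$.

A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves in the complement of the marked points. For a pants decomposition $P$ and a curve $c$ we put
\[
  L_P:=\{\rho\mid \operatorname{tr}\rho(b)=0\text{ for all }b\in P\},
  \qquad
  V_c:=\{\rho\mid \rho(c)=\pm1\}.
\]
Moving a curve across $o$ only changes the sign of its holonomy, so both sets are well defined. We call $L_P$ the \emph{Goldman torus} of $P$. It is the central fiber of the integrable system of Goldman and Jeffrey--Weitsman \cite{Gol,JW}.

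To each end of a pair of pants $S$ of $P$ we assign a vector $e_i\in\bZ^P$. It is the basis vector of the adjacent curve, or $0$ if the end is a marked point. The \emph{exponents} of $S$ are the four vectors $\epsilon_1e_1+\epsilon_2e_2+\epsilon_3e_3$, counted with multiplicity, where the product of the signs $\epsilon_i$ is $-1$ if $o\in S$ and $1$ otherwise. The \emph{graph potential} is
\[
  W_P:=\sum_S\ \sum_{p\text{ exponent of }S}x^p.
\]
For $m=0$ this is the potential in \cite[\S2.1]{BGM} of the dual graph of $P$, with one colored vertex.

\heading{Potentials and optimality}
Let $W_L$ be the Floer potential of a monotone torus $L$ in a Fano manifold $X$. By Tonkonog \cite[Theorem~1.1]{Ton} the constant terms $[W_L^k]_0$ are the coefficients of the regularized quantum period of $X$, that is, $W_L$ is a \emph{mirror partner} of $X$. In particular $T_X:=\limsup_k|[W_L^k]_0|^{1/k}$ does not depend on $L$. Following \cite{BGM}, the torus $L$ is \emph{optimal} if $W_L(1,\dots,1)=T_X$.

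\begin{alphatheorem}\label{thm:A}
For every pants decomposition $P$ the set $L_P$ is a monotone Lagrangian torus with Floer potential $W_P$. It is optimal, $T_\cN=4(2g-2+m)$, and $W_P$ is a mirror partner of $\cN$.
\end{alphatheorem}

The proof uses no toric degeneration. Its main step, Proposition~\ref{prop:facets}, is a symplectic counterpart of \cite[Theorem~B]{BGM} that only needs a torus action on an open subset.

\heading{The classification}
A curve of $P$ is a \emph{loop} if it has the same pair of pants on both sides. It then lies in a one-holed torus bounded by another curve of $P$, which we call a \emph{handle} of $P$. Let $\overline P$ be $P$ with its loops deleted. A subset is \emph{displaceable} from another if a Hamiltonian diffeomorphism makes them disjoint. Our main result is the following.

\begin{alphatheorem}\label{thm:B}
Let $P$ and $Q$ be pants decompositions and let $c$ be a curve.
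\begin{enumerate}
\item $L_P$ is displaceable from $V_c$ if and only if $c$ belongs to $P$ or lies in a handle of $P$.
\item $L_P$ and $L_Q$ are Hamiltonian isotopic if and only if $\overline P=\overline Q$.
\item $L_P$ and $L_Q$ are always Lagrangian isotopic.
\end{enumerate}
\end{alphatheorem}

\begin{alphacorollary}\label{cor:C}
Every graph potential $W_P$ is the Floer potential of infinitely many optimal tori in $\cN$, no two of which are Hamiltonian isotopic, although they are all Lagrangian isotopic and related by symplectomorphisms. Fano manifolds with infinitely many Hamiltonian isotopy classes of optimal tori exist in complex dimension $n$ if and only if $n\geq2$.
\end{alphacorollary}

\heading{On earlier work}
Infinite families of monotone tori such as those of Vianna \cite{Via} and Chanda--Hirschi--Wang \cite{CHW} are told apart by their disk counts, which cannot separate the tori in Corollary~\ref{cor:C}. We use instead the case of the Atiyah--Floer conjecture proved by Daemi--Fukaya--Lipyanskiy \cite{DFL}, together with the non-vanishing theorem of Kronheimer--Mrowka \cite{KM}. This combination is due to Daemi--Scaduto. They used it to show that the mapping class group action on $\cN_g$ is faithful \cite{DS1}, and to decide when Lagrangians coming from compression bodies are displaceable \cite[\S10.1]{DS2}.

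The closest result is in \cite{Inv}. There, fixed loci of anti-symplectic involutions are distinguished by the curves whose associated Lagrangians can be displaced from them. This gives, for instance, infinitely many Hamiltonian isotopy classes of Lagrangian tori in $\cN_2$. We use the same kind of invariant, and in the lowest dimensions Corollary~\ref{cor:C} overlaps with that work. For $m=0$ and $g\geq3$ no Goldman torus is such a fixed locus, because the support of $W_P$ is not centrally symmetric.

The upper bound on the Newton polytope in Proposition~\ref{prop:facets} is of the kind proved by Shelukhin--Tonkonog--Vianna \cite{STV}. Venugopalan--Woodward \cite{VW} compute potentials of other integrable systems by symplectic cuts.

\heading{What remains open}
Theorem~\ref{thm:B} classifies Goldman tori only. We do not know whether every optimal torus in $\cN$ is Hamiltonian isotopic to one of them. We expect this for the tori of \cite{BGM}, but we neither prove nor use it.

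\section{The Goldman system}

\subsection{Reminder on twist flows}
Let $R$ be a set of distinct disjoint curves, represented away from $o$. Its \emph{pieces} are the components of the complement of $R$ and of the marked points. As before, each end of a piece has a vector $e_i\in\bZ^R$. If the holonomy around a curve or an end has eigenvalues $\exp(\pm\sqrt{-1}\alpha)$ with $\alpha\in[0,\pi]$, we put $u:=1-2\alpha/\pi$. This defines a continuous map
\[
  \mu_R=(u_c)_{c\in R}\colon\cN\to[-1,1]^R,
\]
which is smooth on the preimage $\cN_R^\circ$ of the open cube.

On $\cN_R^\circ$ write $\rho(c)=\exp(\alpha\xi)$ with $\xi$ a unit imaginary quaternion. Cutting along $c$ and regluing by $\exp(\pi t\xi)$ defines the twist flow of $c$. These flows commute, and after fixing their direction and the scale of $\omega$ they are the Hamiltonian flows of the $u_c$ \cite{Gol,JW}. At regular levels the reduced space is the product of the moduli spaces of the pieces. We set
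\[
  N_R:=\ker\bigl(\bZ^R\to\mathrm H_1(\Sigma;\mathbb F_2)\bigr),
  \qquad \bT_R:=\bR^R/N_R.
\]

\begin{lemma}\label{lem:action}
The twist flows define an action of $\bT_R$ on $\cN_R^\circ$. Two points lie in one orbit if and only if their restrictions to each piece are conjugate. The stabilizer of $\rho$ is generated by one-parameter subgroups $\bR\sum_i\epsilon_ie_i$, one for each piece on which $\rho$ is abelian. Here the signs are those for which the holonomies around the ends of the piece are $\exp(\epsilon_i\alpha_i\xi)$ with a common $\xi$. In particular all stabilizers are connected.
\end{lemma}

\begin{proof}
Once the connections on the pieces are fixed, the gluings form a torsor under $\bR^R/2\bZ^R$. Two gluings are isomorphic exactly when they differ by automorphisms of the pieces. The automorphism $-1$ of a piece acts by $\sum e_i$, and these vectors generate $N_R/2\bZ^R$. An irreducible piece has no further automorphisms. An abelian piece has the automorphisms $\exp(\pi t\xi)$, which act by $\pm t\sum\epsilon_ie_i$.
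\end{proof}

\subsection{The polytope}
Let $P$ be a pants decomposition and let $\nabla$ be the Newton polytope of $W_P$. Its polar dual is
\[
  \Delta:=\{u\in\bR^P\mid\langle u,p\rangle\geq-1\text{ for all exponents }p\}\subset[-1,1]^P.
\]
The four inequalities of a pair of pants are the spherical triangle inequalities \cite{JW}. A flat connection on it with given boundary angles exists exactly when they hold, and it is then unique up to isomorphism. It is abelian exactly when equality holds for some exponent $\sum\epsilon_ie_i$, and its holonomies are then $\exp(\epsilon_i\alpha_i\xi)$.

Hence $\mu_P$ maps $\cN$ onto $\Delta$. By Lemma~\ref{lem:action} it identifies $\cN_P^\circ/\bT_P$ with $\Delta\cap(-1,1)^P$, and the action is free over the interior of $\Delta$. So $L_P=\mu_P^{-1}(0)$ is a Lagrangian torus with $\mathrm H_1(L_P;\bZ)=N_P$.

Every exponent lies in $N_P$. Since $n\geq2$ it has a coordinate $\pm1$, so it is non-zero and primitive. Elements of $N_P$ have even coordinates at loops. If $c\in P$ is not a loop and $\sigma=\pm1$, the terms of $W_P$ of degree $\sigma$ in $x_c$ come from the two adjacent pairs of pants and have the form
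\begin{equation}\label{eq:face}
  x_c^\sigma(x^{w_1}+x^{-w_1}+x^{w_2}+x^{-w_2})
  =x_c^\sigma x^{-w_1}(1+x^{w_1+w_2})(1+x^{w_1-w_2}).
\end{equation}

\begin{lemma}\label{lem:polytope}
\begin{enumerate}
\item Different pairs of pants have no common exponent. In particular $w_1\neq\pm w_2$ in \eqref{eq:face}.
\item No vector $\pm e_c$ is a vertex of $\nabla$, and every vertex has coefficient $1$ in $W_P$.
\item A point of $N_P\cap\nabla$ is $0$, a vertex, or $\pm e_c$ for a separating curve $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An exponent of $S$ is odd exactly at the boundary curves of $S$ that are not loops. So two pairs of pants with a common exponent make up the whole surface. Then $2g-2+m=2$, which forces $m=0$. The coordinates of an exponent now add up to $-\epsilon_1\epsilon_2\epsilon_3$ modulo $4$. This product differs for the two pairs of pants, as exactly one contains $o$.

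(2) If $c$ is a loop then $\pm e_c$ is not an exponent. Otherwise $\sigma e_c$ is the midpoint of $\sigma e_c\pm w_j$ for $j=1,2$, and $w_1,w_2$ are not both zero. By (1) a repeated exponent is repeated within one pair of pants. The two sign vectors then differ in two places whose contributions cancel, so the exponent is some $\pm e_c$.

(3) Let $v\in N_P\cap\nabla$ be non-zero. On $\nabla$ the coordinates are bounded in absolute value by $2$ at loops and by $1$ elsewhere. So every non-zero coordinate of $v$ is extremal, and $v$ lies in the face spanned by the exponents that agree with it on its support. If the support contains a loop there is only one such exponent. If it contains two other curves there are at most two, and they have the form $q+\epsilon e$ and $q+\epsilon'e'$, where $e,e'$ belong to the third ends. The segment between them has an interior integer point only if $e=e'\neq0$. In that case the dual graph is the Theta graph, and the midpoint $q$ is not in $N_P$. So $v$ is a vertex unless $v=\pm e_c$, and $e_c\in N_P$ means that $c$ is separating.
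\end{proof}

By part (2) the relative interior of every facet of $\Delta$ lies in the open cube.

\section{Disks of Maslov index two}

Let $L$ be a monotone torus with its standard spin structure. The coefficient of $x^v$ in $W_L$ is the signed number of $J$-holomorphic disks of Maslov index $2$ and boundary class $v$ through a point of $L$. For $v\neq0$ it can be computed with any compatible $J$ for which these disks are regular, since monotonicity excludes bubbling.

\heading{The vertices}
The following statement is independent of character varieties.

\begin{proposition}\label{prop:facets}
Let $(X,\omega)$ be a closed symplectic $2n$-manifold with $[\omega]$ a positive multiple of $c_1$. Let $N$ be a lattice of rank $n$, let $\nabla\subset N_\bR$ be a polytope with primitive vertices and with $0$ in its interior, and let $\Delta$ be its polar dual. Suppose that $N_\bR/N$ acts effectively on an open subset of $X$, with a moment map $\mu$ that identifies the orbit space with an open subset of $\Delta$ containing the interiors of $\Delta$ and of its facets.

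Then $L=\mu^{-1}(0)$ is monotone, $W_L$ has Newton polytope $\nabla$, and each vertex has coefficient $1$.
\end{proposition}

\begin{proof}
\emph{A local model.} Fix a vertex $p$ of $\nabla$ and a point $u$ in the relative interior of the dual facet. Complete $p$ to a basis $p,p_2,\dots,p_n$ of $N$, and put
\[
  a_j=\langle u,p_j\rangle,\qquad s=1+\langle\mu,p\rangle,\qquad
  \eta_j=\langle\mu,p_j\rangle-(1-s)a_j.
\]
The segment from $u$ to $0$ is given by $\eta=0$ and $0\leq s\leq1$. For small $\delta>0$ the set $U=\{s<1+2\delta,\ |\eta|<2\delta\}$ is a toric manifold over a contractible base. It is therefore determined by its moment image \cite[Theorem~1.3]{KL}, so it is an open subset of $\bC\times T^*(\bR/\bZ)^{n-1}$ with $s=\pi|z|^2$. In angle coordinates $\theta,\phi_j\in\bR/\bZ$ we have
\[
  \omega=\mathrm ds\wedge\vartheta+\sum\mathrm d\eta_j\wedge\mathrm d\phi_j,
  \qquad \vartheta:=\mathrm d\theta-\sum a_j\,\mathrm d\phi_j.
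\]
Thus $U$ is locally the symplectic product of $\bC$, with coordinate $\zeta=z\exp(-2\pi\sqrt{-1}\sum a_j\phi_j)$, and $\bR^{2n-2}$, with coordinates $(\eta,\phi)$. We call the disks $\{s\leq1,\ \eta=0,\ \phi\text{ constant}\}$ \emph{basic}. Exactly one passes through each point of $L$. It has area $1$, Maslov index $2$ and boundary class $p$.

\emph{Monotonicity.} Choose a basic disk for every vertex. Together with the image of $\mathrm H_2(X;\mathbb Q)$ they span $\mathrm H_2(X,L;\mathbb Q)$. Some positive combination of them has boundary zero, so it comes from a class in $\mathrm H_2(X;\mathbb Q)$ on which $\omega$ and $c_1$ take the same positive value. Hence $[\omega]=c_1$, and the area is half the Maslov index on all of $\mathrm H_2(X,L)$.

\emph{A degenerate two-form.} Choose a smooth function $f(s)$ with $f(s)=s$ for $s\leq1$, with $f'<1$ for $s>1$, and with $f=0$ for $s\geq1+\delta$. Choose a smooth function $\kappa(\eta)\in[0,1]$, supported in $|\eta|\leq\delta$ and equal to $1$ exactly at $\eta=0$. The form $\kappa f\vartheta$ is smooth and has compact support in $U$. Put
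\[
  \omega':=\omega-\mathrm d(\kappa f\vartheta).
\]
On $U$ this equals
\[
  (1-\kappa f')\,\mathrm ds\wedge\vartheta
   +\sum\mathrm d\eta_j\wedge\mathrm d\phi_j-\mathrm d\kappa\wedge f\vartheta.
\]
For $\lambda>0$ let $J$ be an $\omega$-compatible almost complex structure on $X$ which, near the support of $\kappa f\vartheta$, has local holomorphic coordinates $\zeta$ and $\lambda\eta_j+\sqrt{-1}\phi_j$. Since $1-\kappa$ is non-negative and has bounded second derivatives, its Euclidean gradient is $O(\sqrt{1-\kappa})$. In the metric defined by $J$ we have $|\mathrm d\eta_j|=\lambda^{-1/2}$, and $|f\vartheta|$ is bounded independently of $\lambda$. So if $y=y_1+y_2$ is a tangent vector, split according to the local product, then
\[
  |(\mathrm d\kappa\wedge f\vartheta)(y,Jy)|\leq C\lambda^{-1/2}\sqrt{1-\kappa}\,|y_1||y_2|
\]
with $C$ independent of $\lambda$. As $1-\kappa\leq1-\kappa f'$, for large $\lambda$ we obtain
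\[
  \omega'(y,Jy)\geq\tfrac12\bigl((1-\kappa f')|y_1|^2+|y_2|^2\bigr).
\]
Elsewhere $\omega'=\omega$. Therefore $\omega'$ is non-negative on every complex line in $TX$, and vanishes only on lines tangent to basic disks.

\emph{The count.} Let $D$ be a $J$-holomorphic disk of Maslov index $2$ with boundary class $v$. On $L$ we have $\kappa f=1$ and $\int_v\vartheta=-\langle u,v\rangle$. Stokes' theorem gives
\[
  0\leq\int_D\omega'=1+\langle u,v\rangle.
\]
So $x^v$ does not occur in $W_L$ if $\langle u,v\rangle<-1$. The admissible points $u$ are dense in $\partial\Delta$, hence $W_L$ is supported in $\nabla$.

If $v=p$ then $\int_D\omega'=0$. So $D$ maps into a basic disk, and isomorphically because both have area $1$. Along a basic disk the linearized problem is the sum of the one for the unit disk in $\bC$ and the trivial one for $(\bC^{n-1},\bR^{n-1})$. It is regular and contributes $+1$, as for a product torus \cite{Cho}.
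\end{proof}

\heading{The other lattice points}
The next lemma is well known, and we recall its proof.

\begin{lemma}\label{lem:constant}
In the situation of Proposition~\ref{prop:facets} the constant term of $W_L$ is zero.
\end{lemma}

\begin{proof}
Suppose not, and stretch the neck along the boundary of a small codisk bundle of a flat metric on $L$. Disks of area $1$ with null-homotopic boundary converge to a holomorphic building of genus zero \cite{BEHWZ}. Each non-constant component in $X\setminus L$ has positive integer area, so there is exactly one. A puncture of it that does not lead to the boundary of the disk would be capped off inside $T^*L$, which is impossible because no closed geodesic is contractible. So there is one puncture. Its geodesic is homotopic to the boundary of the disk, which is impossible for the same reason.
\end{proof}

We also need the wall-crossing formula. It is due to Pascaleff--Tonkonog \cite{PT} for $n=2$, and is extended to $n\geq3$ in \cite[\S2.1, Theorem~3.4 and Remark~3.5]{CHW}.

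\begin{theorem}[Pascaleff--Tonkonog, Chanda--Hirschi--Wang]\label{thm:wall}
Let $L$ be a monotone torus in a Fano manifold. Let $\mathfrak T\cong D^2\times(S^1)^{n-2}$ be a Lagrangian solid torus meeting $L$ cleanly and exactly along $\partial\mathfrak T$, which is a subtorus of $L$. Let $w\in\mathrm H_1(L)$ be the class of $\partial D^2$ and let $\nu\in\mathrm H^1(L)$ be dual to $\partial\mathfrak T$. Then the substitution $x^v\mapsto x^v(1+x^w)^{\langle\nu,v\rangle}$ turns $W_L$ into the potential of a monotone torus, and hence into a Laurent polynomial.
\end{theorem}

If $L$ is a fiber of a moment map, the sign of $\nu$ is such that $\mathfrak T$ leaves $L$ in the direction $\nu$. The model is the Clifford torus in $\bC^2$ with the disk $z_2=\overline z_1$, where $W_L=x_1+x_2$, $w=(1,-1)$ and $\nu=(-1,-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:facets} applies to $\cN_P^\circ\subset\cN$, so $L_P$ is monotone. With Lemmas~\ref{lem:polytope} and~\ref{lem:constant} it shows that $W_{L_P}-W_P$ is a linear combination of the monomials $x_c^\sigma$, for $c$ separating and $\sigma=\pm1$. Fix one of them and let $k$ be its coefficient. We show that $k=0$ by constructing a solid torus.

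Put $R=P\setminus\{c\}$ and $Z=\mu_R^{-1}(0)$. The piece of $R$ containing $c$ is a four-holed sphere. On the other pieces, points of $Z$ are irreducible and rigid. So $Z/\bT_R$ is the traceless character variety of the four-holed sphere. This is the pillowcase: a $2$-sphere, smooth away from its four abelian points \cite{HHK}. The torus $L_P$ is the preimage of the circle $u_c=0$.

At the point of $\Delta$ with $u_c=-\sigma$ and all other coordinates zero, the exponents $\sigma e_c+w_1$ and $\sigma e_c+w_2$ from \eqref{eq:face} give equalities. The two corresponding abelian connections have central holonomy around $c$, so they glue to an abelian connection on the four-holed sphere. By Lemma~\ref{lem:action} this gives an orbit in $Z$ whose stabilizer $H$ is generated by $w=w_1+w_2\neq0$. Since $c$ separates, $w_1$ and $w_2$ have disjoint supports. The non-zero coordinates of $w$ are thus $\pm1$, or $\pm2$ at loops, and $w$ is primitive in $N_P$.

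By the local normal form for Hamiltonian actions, a neighborhood of this orbit is modeled on $\bT_R\times_H(\bR^{n-2}\times\bC^2)$. The two weights of $H$ on $\bC^2$ lie in $\{0,\pm1\}$ because stabilizers are connected. They are non-zero because $Z$ has finitely many non-free orbits. They have opposite signs because the orbit is not isolated in $Z$. So $z_1z_2$ is a local coordinate on $Z/\bT_R$, and the preimage of the ray $z_1z_2\geq0$ is the smooth Lagrangian $\bT_R\times_H\{z_2=\overline z_1\}$.

Extend this ray to an embedded arc which avoids the other abelian points and ends transversally where it first meets $u_c=0$. Its preimage is a solid torus as in Theorem~\ref{thm:wall}, with class $w$ and with $\langle\nu,v\rangle=-\sigma v_c$. Hence the part of $W_{L_P}$ of degree $\sigma$ in $x_c$ is divisible by $1+x^w$. That part is \eqref{eq:face} plus $kx_c^\sigma$, so $k=0$.

We have shown that $W_{L_P}=W_P$, and so $W_P$ is a mirror partner of $\cN$. The exponents of each pair of pants add up to zero. Thus $W_P/W_P(1,\dots,1)$ is the step distribution of a centered random walk on a lattice. By the local limit theorem its return probabilities decay polynomially along the multiples of its period. Therefore $T_\cN=W_P(1,\dots,1)=4(2g-2+m)$.
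\end{proof}

\begin{example}
For $(g,m)=(0,5)$ we get $W_P=(1+x)^2(1+y)^2/xy-4$, with periods $1,0,20,96,\dots$ This is the familiar mirror of the quartic del Pezzo surface $\cN_{0,5}$.
\end{example}

\section{Isotopy classes of Goldman tori}

We will repeatedly use the following standard fact.

\begin{lemma}\label{lem:lift}
Let $Z\subset X$ be a closed coisotropic submanifold with symplectic reduction $\pi\colon Z\to B$. If a Hamiltonian $\widetilde h_t$ on $X$ restricts to $h_t\circ\pi$ on $Z$, then its flow preserves $Z$ and covers the flow of $h_t$.
\end{lemma}

\begin{proof}
The differential $\mathrm d\widetilde h_t$ vanishes on $TZ^\omega$, so the Hamiltonian vector field is tangent to $Z$. It projects to that of $h_t$ because $\omega|_Z=\pi^*\omega_B$.
\end{proof}

\subsection{Constructing isotopies}

\begin{proposition}\label{prop:moves}
Suppose that $Q$ is obtained from $P$ by replacing one curve $c$ by a curve $c'$. Then $L_P$ and $L_Q$ are Lagrangian isotopic. If $c$ is a loop they are Hamiltonian isotopic.
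\end{proposition}

\begin{proof}
Put $R=P\setminus\{c\}$.

\emph{Case I: $c$ is a loop.} Let $Z=\mu_R^{-1}(0)$. On $Z$ the holonomy around the handle containing $c$ is not central, so the connection is irreducible on that handle, as it is on all other pieces. Thus $Z/\bT_R$ is a closed symplectic surface. On it $u_c$ generates a circle action and has connected fibers, and its image is $[-\frac12,\frac12]$. So the surface is a sphere, and the circle $u_c=0$ bisects its area. The same holds for $u_{c'}=0$. Two such circles are Hamiltonian isotopic, and Lemma~\ref{lem:lift} lifts the isotopy.

\emph{Case II: $c$ is not a loop.} Let $Z=\mu_R^{-1}(y)$ for a small generic $y\in\bR^R$. Suppose that a point of $Z$ is abelian on both pairs of pants adjacent to $c$. Then $\langle u,p\rangle=\langle u,p'\rangle=-1$ for an exponent of each. As $y$ is small we have $p_c=p'_c$, hence $\langle y,p-p'\rangle=0$. For generic $y$ this contradicts Lemma~\ref{lem:polytope}(1).

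So $\bT_R$ acts freely on $Z$, and $\rho(c)\neq\pm1$ there. As in Case~I, the function $u_c$ shows that $Z/\bT_R$ is a sphere. The circles $u_c=0$ and $u_{c'}=0$ are smoothly isotopic in it, so their preimages are Lagrangian isotopic. These preimages are fibers of $\mu_P$ and $\mu_Q$ over interior points, and are therefore Lagrangian isotopic to $L_P$ and $L_Q$.
\end{proof}

\subsection{An obstruction from instanton homology}
For a closed connected surface $F$, let $\cN(F)$ be the space of flat connections on the non-trivial $\SO(3)$-bundle, modulo the gauge transformations that lift to $\SU(2)$. If $F$ has genus $g$ this is $\cN_g$. In these terms $L_P$ is the locus where each curve of $P$ has holonomy of order two, and $V_c$ is the locus where $c$ has trivial holonomy. If $F$ is a boundary component of a $3$-manifold $M$ carrying an extension of the bundle, we write $K(M)\subset\cN(F)$ for the set of flat connections that extend to $M$.

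In this subsection $Y$ is a closed oriented \emph{irreducible} $3$-manifold with an $\SO(3)$-bundle $E$, and $F_0\subset Y$ is a torus on which $E$ is non-trivial.

\begin{theorem}[Daemi--Fukaya--Lipyanskiy, Kronheimer--Mrowka]\label{thm:instanton}
Suppose that $F_0$ and a connected surface $F$ cut $Y$ into two compression bodies $H_\pm$, each obtained by attaching $1$-handles to one side of $F_0\times[0,1]$. Then $K(H_-)$ is not displaceable from $K(H_+)$ in $\cN(F)$.
\end{theorem}

Indeed, the $K(H_\pm)$ are embedded Lagrangian products of $3$-spheres. By \cite{DFL} their Floer homology is the $\bZ/4$-graded instanton homology of $(Y,E)$, and this is non-zero by \cite[Theorem~7.21]{KM}. See also \cite{DS1} and \cite[\S10.1]{DS2}.

A Goldman torus does not come from a compression body, so we need to allow arbitrary pieces. The sets $K(M_\pm)$ below need not be manifolds.

\begin{proposition}\label{prop:splitting}
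Suppose that $F_0$ and a connected surface $\Sigma$ cut $Y$ into two connected manifolds $M_\pm$, each with boundary $F_0\sqcup\Sigma$. Then $K(M_-)$ is not displaceable from $K(M_+)$ in $\cN(\Sigma)$.
\end{proposition}

\begin{proof}
We amalgamate Heegaard splittings as in \cite{Sch}. Each $M_\pm$ can be built on $\Sigma$ from $1$-handles and $2$-handles. View the $1$-handles as a union of solid tubes $A_\pm\subset M_\pm$ with feet on $\Sigma$, all feet being disjoint. Then
\[
  H_\pm:=\overline{M_\pm\setminus A_\pm}\cup A_\mp
\]
are compression bodies as in Theorem~\ref{thm:instanton}. Here $F$ is $\Sigma$ tubed along both $A_+$ and $A_-$. Let $F_\pm$ be $\Sigma$ tubed along $A_\pm$ only.

Let $Z_\pm\subset\cN(F)$ consist of the connections that extend over $A_\pm$. It is coisotropic, with reduction $\cN(F_\mp)$ \cite{WW}. In the same way $\cN(\Sigma)$ is the reduction of a coisotropic submanifold of each $\cN(F_\pm)$. Explicitly, $\cN(F)$ is given by the equation
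\[
  \prod_i[a_i,b_i]\prod_j[m_j,l_j]=-1
\]
in $\SU(2)$, where the $m_j$ are the meridians of the tubes, and $Z_\pm$ is cut out by $m_j=1$ for the tubes in $A_\pm$. Since $-1$ is a regular value of $\prod[a_i,b_i]$, the intersection $Z=Z_+\cap Z_-$ is transverse. Let $\pi\colon Z\to\cN(\Sigma)$ forget the $l_j$. By construction
\begin{equation}\label{eq:inclusions}
  K(H_\pm)\subset Z_\mp,\qquad \pi\bigl(K(H_\pm)\cap Z\bigr)\subset K(M_\pm).
\end{equation}

Let $h_t$ be a Hamiltonian on $\cN(\Sigma)$ with time-one map $\psi$. Lift it to $\cN(F_+)$ and $\cN(F_-)$ as in Lemma~\ref{lem:lift}, and pull these lifts back to $Z_-$ and $Z_+$. Both functions equal $h_t\circ\pi$ on $Z$. By transversality they have a common smooth extension to $\cN(F)$. By Lemma~\ref{lem:lift} its time-one map $\widetilde\psi$ preserves both $Z_+$ and $Z_-$, and $\pi\widetilde\psi=\psi\pi$ on $Z$.

Theorem~\ref{thm:instanton} gives $\rho\in K(H_-)$ with $\widetilde\psi(\rho)\in K(H_+)$. Then $\rho\in Z_+$ and $\widetilde\psi(\rho)\in Z_-$, so both points lie in $Z$. By \eqref{eq:inclusions} we get $\pi(\rho)\in K(M_-)$ and $\psi(\pi(\rho))\in K(M_+)$.
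\end{proof}

\subsection{Detecting the curves}
We first treat surfaces without marked points. The device that forces a holonomy to be traceless is the one used to define instanton knot homology \cite{KM}.

\begin{proposition}\label{prop:detect}
Let $m=0$. If $c$ neither belongs to $P$ nor lies in a handle of $P$, then $L_P$ is not displaceable from $V_c$.
\end{proposition}

\begin{proof}
We construct $Y$ as in Proposition~\ref{prop:splitting} with $K(M_-)\subset L_P$ and $K(M_+)\subset V_c$. We use two facts on oriented $3$-manifolds. Gluing irreducible manifolds along incompressible surfaces gives an irreducible manifold, in which the pieces are $\pi_1$-injective. And for any closed surface $G$ without sphere components there is a connected irreducible manifold $B(G)$ whose boundary is incompressible and consists of $G$ and one torus. By Myers \cite{My} one can take the exterior of a suitable knot in any connected manifold bounded by $G$.

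\emph{The manifold $M_+$.} Let $C$ be $\Sigma\times[0,1]$ with a $2$-handle attached along $c\times\{1\}$. Write $\partial C=\Sigma\sqcup G$ and put $M_+=C\cup_GB(G)$. This is irreducible, and $\pi_1(C)$ injects into $\pi_1(M_+)$.

The curves on $\Sigma$ that bound disks in $C$ are $c$ itself and, if $c$ is non-separating, the boundaries of the one-holed tori containing $c$ \cite[Proposition~2.5]{BV}. By hypothesis none of them is in $P$. Let $\Sigma_P\subset\Sigma$ be the complement of open annuli around the curves of $P$. Every essential simple closed curve in $\Sigma_P$ is parallel to a curve of $P$. So by the loop theorem $\Sigma_P$ is $\pi_1$-injective in $C$, and hence in $M_+$.

\emph{The manifold $M_-$.} Push the curves of $P$ into a parallel copy of $\Sigma$ inside $B(\Sigma)$, and remove tubular neighborhoods of them. Call the result $B'$. Let $\Theta$ be a one-holed torus. For each $b\in P$ glue a copy of $\Theta\times S^1$ to the new boundary torus, so that the $S^1$-factor is parallel to $b$. This gives $M_-$. Let $Y$ be the union of $M_-$ and $M_+$ along $\Sigma$ and along the remaining boundary tori, which become $F_0$.

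\emph{Irreducibility.} The manifold $B'\cup_\Sigma M_+$ is homeomorphic to the union of $B(\Sigma)$ and $M_+$ along $\Sigma_P$, which is incompressible on both sides. So it is irreducible. Its boundary consists of several tori. They are incompressible, because an irreducible manifold with a compressible boundary torus is a solid torus. As $\Theta\times S^1$ is also irreducible with incompressible boundary, $Y$ is irreducible.

\emph{The bundle.} Choose simple closed curves $\beta,\beta'\subset\Theta$ meeting once. Let $w_2(E)$ be dual to the union of the curves $\beta\times\{\mathrm{pt}\}$ in all copies of $\Theta\times S^1$, and of one closed curve that avoids these copies and meets each of $F_0$ and $\Sigma$ once. Then $E$ is non-trivial on $F_0$, on $\Sigma$ and on each torus $\beta'\times S^1$. On such a torus the two holonomies of a flat connection lift to anticommuting elements of $\SU(2)$, which are traceless. Since the $S^1$-factor is homotopic to $b$ in $M_-$, we get $K(M_-)\subset L_P$. Since $c$ bounds a disk in $M_+$, we get $K(M_+)\subset V_c$.
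\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) If $c\in P$ then $L_P\cap V_c=\emptyset$. The same holds if $c$ lies in a handle with boundary $b$, because $\rho(c)=\pm1$ then forces $\rho(b)=\pm1$. For $m=0$ the converse is Proposition~\ref{prop:detect}.

Let $m$ be odd. Replace a small disk around each marked point by a one-holed torus. This gives a closed surface $\widehat\Sigma$ of genus $g+m$. Let $R$ consist of the $m$ gluing circles, and complete $P\cup R$ to a pants decomposition $\widehat P$ by adding $m$ loops. On $Z=\mu_R^{-1}(0)\subset\cN(\widehat\Sigma)$ the connection is irreducible on every piece, and the reduction is $\cN\times(S^2)^m$. The projection $Z\to\cN$ sends $L_{\widehat P}$ into $L_P$ and $V_c\cap Z$ into $V_c$.

So if $L_P$ is displaceable from $V_c$ in $\cN$, then by Lemma~\ref{lem:lift} the torus $L_{\widehat P}$ is displaceable from $V_c$ in $\cN(\widehat\Sigma)$. Hence $c$ belongs to $\widehat P$ or lies in one of its handles. Being non-peripheral, $c$ cannot be isotoped into one of the added tori. Therefore it belongs to $P$ or lies in a handle of $P$.

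(2) The set of curves $c$ such that $L_P$ is displaceable from $V_c$ depends only on the Hamiltonian isotopy class of $L_P$. By (1) it consists of $\overline P$ and all curves in the interiors of the handles. Each curve in the interior of a handle intersects another such curve. So $\overline P$ is recovered as the members of this set that are disjoint from all the others. Conversely, if $\overline P=\overline Q$ then $Q$ is obtained from $P$ by changing loops one at a time, and Proposition~\ref{prop:moves} applies.

(3) Any two pants decompositions are connected by moves that change one curve \cite{HLS}, so this also follows from Proposition~\ref{prop:moves}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Choose $b\in\overline P$, and let $\tau$ be the Dehn twist along a curve that intersects $b$ essentially. It induces a symplectomorphism of $\cN$, so the tori $L_{\tau^kP}$ are related by symplectomorphisms. By Theorem~\ref{thm:A} they are optimal with potential $W_P$. The curves $\tau^kb$ are distinct, so $\tau^k\overline P$ takes infinitely many values, and the first claim follows from Theorem~\ref{thm:B}.

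For the second claim take $\cN_{0,n+3}$ if $n\geq2$ is even, and $\cN_{1,n}$ if $n\geq3$ is odd. For $n=1$ the only Fano manifold is $\mathbb P^1$, and all its monotone circles are Hamiltonian isotopic.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BGM} P.~Belmans, S.~Galkin, S.~Mukhopadhyay, \emph{Graph potentials and symplectic geometry of moduli spaces of vector bundles}, arXiv:2206.11584.

\bibitem{BGMtqft} P.~Belmans, S.~Galkin, S.~Mukhopadhyay, \emph{Graph potentials and topological quantum field theories}, Proc. Lond. Math. Soc. 132 (2026).

\bibitem{BV} I.~Biringer, N.~Vlamis, \emph{Automorphisms of the compression body graph}, J. Lond. Math. Soc. 95 (2017).

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

\bibitem{CHW} S.~Chanda, A.~Hirschi, L.~Wang, \emph{Infinitely many monotone Lagrangian tori in higher projective spaces}, arXiv:2307.06934.

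\bibitem{Cho} C.-H.~Cho, \emph{Holomorphic discs, spin structures, and Floer cohomology of the Clifford torus}, Int. Math. Res. Not. (2004).

\bibitem{DFL} A.~Daemi, K.~Fukaya, M.~Lipyanskiy, \emph{Lagrangians, $SO(3)$-instantons and the Atiyah--Floer conjecture}, preprint (2021).

\bibitem{DS1} A.~Daemi, C.~Scaduto, \emph{The mapping class group action on the odd character variety is faithful}, preprint (2025).

\bibitem{DS2} A.~Daemi, C.~Scaduto, \emph{On symplectic aspects of $SU(2)$ character varieties for punctured surfaces}, arXiv:2609.28907.

\bibitem{Gol} W.~Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem{HLS} A.~Hatcher, P.~Lochak, L.~Schneps, \emph{On the Teichm\"uller tower of mapping class groups}, J. Reine Angew. Math. 521 (2000).

\bibitem{HHK} M.~Hedden, C.~Herald, P.~Kirk, \emph{The pillowcase and perturbations of traceless representations of knot groups}, Geom. Topol. 18 (2014).

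\bibitem{JW} L.~Jeffrey, J.~Weitsman, \emph{Bohr--Sommerfeld orbits in the moduli space of flat connections and the Verlinde dimension formula}, Comm. Math. Phys. 150 (1992).

\bibitem{KL} Y.~Karshon, E.~Lerman, \emph{Non-compact symplectic toric manifolds}, SIGMA 11 (2015).

\bibitem{KM} P.~Kronheimer, T.~Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010).

\bibitem{MW} E.~Meinrenken, C.~Woodward, \emph{Canonical bundles for Hamiltonian loop group manifolds}, Pacific J. Math. 198 (2001).

\bibitem{My} R.~Myers, \emph{Simple knots in compact, orientable $3$-manifolds}, Trans. Amer. Math. Soc. 273 (1982).

\bibitem{PT} J.~Pascaleff, D.~Tonkonog, \emph{The wall-crossing formula and Lagrangian mutations}, Adv. Math. 361 (2020).

\bibitem{Sch} J.~Schultens, \emph{The classification of Heegaard splittings for (compact orientable surface)$\times S^1$}, Proc. Lond. Math. Soc. 67 (1993).

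\bibitem{STV} E.~Shelukhin, D.~Tonkonog, R.~Vianna, \emph{Geometry of symplectic flux and Lagrangian torus fibrations}, J. Topol. 17 (2024).

\bibitem{Ton} D.~Tonkonog, \emph{String topology with gravitational descendants, and periods of Landau--Ginzburg potentials}, arXiv:1801.06921.

\bibitem{VW} S.~Venugopalan, C.~Woodward, \emph{Tropical Fukaya algebras}, arXiv:2004.14314.

\bibitem{Via} R.~Vianna, \emph{Infinitely many monotone Lagrangian tori in del Pezzo surfaces}, Selecta Math. 23 (2017).

\bibitem{WW} K.~Wehrheim, C.~Woodward, \emph{Floer field theory for coprime rank and degree}, Indiana Univ. Math. J. 69 (2020).

\bibitem{Inv} \emph{Anti-symplectic involutions, traceless $SU(2)$ character varieties of punctured surfaces, and instanton homology of webs}, arXiv:2612.41442.

\end{thebibliography}

\end{document}
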